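\documentclass[10pt,leqno]{article}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newenvironment{prf}{\begin{proof}[\textbf{\upshape Proof.}]}{\end{proof}}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
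\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Local Additions and Symmetry Groups of\\ Locally Convex Principal Bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wockel's theorem that the automorphism group of a
locally convex principal bundle $\cP$ over a closed compact manifold $M$ is a
Lie group extension of an open subgroup of $\Diff(M)$ by the gauge group. The
proof has one geometric step: equivariant local additions can be glued by
rescaling, so every such bundle has one. This gives charts for $\Gau(\cP)$ and
$\Aut(\cP)$, and the smoothness of the group operations follows from the
exponential law. The argument works for every structure group, so the
hypothesis ``property SUB'' of the original theorem can be dropped.
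\end{abstract}

\bigskip
\begin{center}\textbf{\large Introduction}\end{center}

Let $\cP$ be a smooth principal bundle over a compact manifold $M$ whose
structure group $K$ is a Lie group modelled on a locally convex space. The
subject of this paper is the Lie theory of its two symmetry groups, the group
$\Aut(\cP)$ of all bundle automorphisms and the gauge group $\Gau(\cP)$ of
those covering $\id_M$. The difficulty is to find charts. The transition
functions act on $K$ by conjugation, and a chart of $K$ need not linearise this
action. The usual remedies rely on differential equations or on the inverse
function theorem, and neither is available for general $K$.

For finite-dimensional $K$, the Lie group $\Aut(\cP)$ was constructed by
Abbati, Cirelli, Mani\`a and Michor \cite{ACMM}. Wockel \cite{Wo} treated
locally convex $K$ under a compatibility condition between a chart of $K$ and
the transition functions, the \emph{property SUB}. He builds $\Gau(\cP)$ inside
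a product of mapping groups and lifts small diffeomorphisms by decomposing them
into factors with small support. He then shows, through local formulae in the
transition functions, that the resulting factor system is smooth, and applies
the extension theory of \cite{Ne}. Sch\"utt \cite{Sch} carried this method over
to non-compact bases and shortened some of its steps with the exponential law.
Schmeding and Wockel \cite{SW} obtain $\Aut(\cP)$ as the group of bisections of
the gauge groupoid. Their approach needs metrisable model spaces and a local
addition, which they provide for locally exponential $K$. The gauge groups in
\cite[Section 11.4]{GN} also have locally exponential structure groups.

Our results are as follows. The first section shows that $\cP$ always has an
equivariant local addition (Proposition \ref{prop:addition}). Over a
trivialising set, any chart of $K$ provides one. Two of them differ by a
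fibrewise diffeomorphism $h$ which is tangent to the identity, and the maps
\[
 w\mapsto t^{-1}h(tw),\qquad 0<t\leq 1,
\]
join $h$ to the identity. Letting $t$ be a cut-off function on $M$ glues the
two local additions. No inverse function theorem is needed, because the inverse
of the rescaled map is the rescaled inverse. The first consequence is
\cite[Theorem 1.11]{Wo} without the property SUB.

\begin{nntheorem}[The gauge group]
For every smooth principal $K$-bundle $\cP$ over a compact manifold, possibly
with corners, $\Gau(\cP)\cong C^\infty(P,K)^K$ is a Lie group modelled on
$C^\infty(P,\fk)^K$. It is locally exponential whenever $K$ is.
\end{nntheorem}

The second section uses the same construction to prove the main theorem of
\cite{Wo}, which is Theorem 2.14 there, again without the property SUB.

\begin{nntheorem}[The automorphism group]
For every smooth principal $K$-bundle $\cP$ over a closed compact manifold $M$,
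the diffeomorphisms $g$ with $g^*\cP\cong\cP$ form an open subgroup
$\Diff(M)_\cP$ of $\Diff(M)$, and $\Aut(\cP)$ has a Lie group structure for
which
\[
 \Gau(\cP)\hookrightarrow\Aut(\cP)\xrightarrow{\;Q\;}\Diff(M)_\cP
\]
is an extension of Lie groups.
\end{nntheorem}

If $\cP$ has the property SUB, then these are the Lie group structures of
\cite{Wo} (Remark \ref{rem:comparison}). The proof involves no decomposition of
diffeomorphisms, no factor systems, no extension theory and no comparison of
trivialising systems. Beyond basic calculus it uses two standard results, stated
in the appendix: the exponential law for vector-valued maps and the Lie group
structure of $\Diff(M)$. It uses no result of \cite{Wo}.

Several of the ideas are old. Charts for symmetry groups are obtained from local
additions in \cite{ACMM} and \cite{SW}. Testing smoothness on families is the
method of the convenient setting \cite{KM}, and manifolds of mappings are
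characterised in this way in \cite{NW} and \cite{AGS}. The homotopy
$t^{-1}h(tw)$ comes from the classical uniqueness proof for tubular
neighbourhoods \cite[Section 4.5]{Hi}. What we add is its use to prove the
existence of equivariant local additions for arbitrary $K$.

\section{Local additions and the gauge group}

Throughout, $K$ is a locally convex Lie group with Lie algebra $\fk$, and
$\cP=(K,\pi\colon P\to M)$ is a smooth principal bundle over a compact manifold
$M$, possibly with corners. The letter $N$ denotes an arbitrary locally convex
manifold without boundary. The group $K$ acts on $TP$ by the tangent maps of its
action on $P$, and $p.\xi\in T_pP$ is the vertical vector generated by
$\xi\in\fk$. The smooth map $\delta\colon P\times_MP\to K$ is defined by
$p\cdot\delta(p,q)=q$.

\begin{definition}\label{def:groups}
Let $\End(\cP)$ be the set of smooth $K$-equivariant maps $F\colon P\to P$. Each
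of them covers a smooth map $F_M\colon M\to M$. The diffeomorphisms in
$\End(\cP)$ form the group $\Aut(\cP)$, and $\Gau(\cP)$ is the kernel of
$Q\colon\Aut(\cP)\to\Diff(M)$, $F\mapsto F_M$.

If $F\in\End(\cP)$ and $F_M=\id_M$, then $F$ is invertible, with
\begin{equation}\label{eq:gauge}
 F^{\pm1}(p)=p\cdot\gamma(p)^{\pm1},\qquad\text{where }\gamma(p):=\delta(p,F(p)).
\end{equation}
The map $F\mapsto\gamma$ identifies $\Gau(\cP)$ with the group $C^\infty(P,K)^K$
of smooth maps satisfying $\gamma(p\cdot k)=k^{-1}\gamma(p)k$.
\end{definition}

We construct charts for both groups at once, and so consider two cases.
\begin{itemize}
\item In the \emph{vertical case}, $E:=\ker T\pi\cong P\times\fk$ and
$Z:=P\times_MP\cong P\times K$.
\item In the \emph{full case}, $M$ has no boundary, $E:=TP$ and $Z:=P\times P$.
We fix a Riemannian exponential map $\Exp\colon TM\to M$ and an open
neighbourhood $B\se TM$ of the zero section on which
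$T_xM\ni v\mapsto(x,\Exp v)$ is a diffeomorphism onto an open set
$B'\se M\times M$.
\end{itemize}
For $w\in E$, let $p_w\in P$ be its foot point. For $U\se M$, put
$E_U:=\{w\in E:\pi(p_w)\in U\}$.

\begin{definition}\label{def:addition}
An \emph{equivariant local addition} over an open set $U\se M$ is a smooth
$K$-equivariant map $\Sigma\colon\Omega\to P$, defined on an open $K$-invariant
neighbourhood $\Omega$ of the zero section of $E_U$, such that
\begin{itemize}
\item[a)] $\theta(w):=(p_w,\Sigma(w))$ defines a diffeomorphism of $\Omega$ onto
an open subset of $Z$,
\item[b)] $\Sigma(0_p)=p$ and $\frac{d}{dt}\big|_{t=0}\Sigma(tw)=w$ for all
$p\in\pi^{-1}(U)$ and $w\in E_U$,
\item[c)] in the full case, $T\pi(w)\in B$ and $\pi(\Sigma(w))=\Exp(T\pi(w))$
for all $w\in\Omega$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:addition}
In both cases there is an equivariant local addition over $M$.
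\end{proposition}

\begin{prf}
\emph{Local existence.} Let $\pi^{-1}(U)=U\times K$ be trivialised. Choose a
diffeomorphism $\psi$ from an open zero neighbourhood $V\se\fk$ onto an open
subset of $K$, with $\psi(0)=e$ and $T_0\psi=\id_\fk$. Write the tangent vectors
at $(x,k)$ as $(v,\xi k)$ with $v\in T_xM$ and $\xi\in\fk$. In the full case set
\begin{equation}\label{eq:local}
 \Sigma(v,\xi k):=(\Exp v,\psi(\xi)k)\qquad
 \text{for }v\in B,\ \Exp v\in U,\ \xi\in V.
\end{equation}
This map is equivariant and satisfies b) and c). The associated map $\theta$ is
a diffeomorphism onto the open set of all $((x,k),(y,l))$ with
$(x,y)\in B'\cap(U\times U)$ and $lk^{-1}\in\psi(V)$. In the vertical case use
the same formula with $v=0$ and $\Exp v=y=x$.

\emph{Gluing.} Finitely many trivialising sets cover $M$. So it suffices to
start from equivariant local additions $\Sigma_i\colon\Omega_i\to P$ over $U_i$,
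$i=0,1$, and to construct one over $U:=U_0\cup U_1$. The map
\[
 h:=\theta_0^{-1}\circ\theta_1\colon\;
 D:=\theta_1^{-1}(\theta_0(\Omega_0))\longrightarrow
 D':=\theta_0^{-1}(\theta_1(\Omega_1))
\]
is an equivariant diffeomorphism between open invariant neighbourhoods of the
zero section of $E_{U_0\cap U_1}$. It satisfies
\begin{equation}\label{eq:h}
 p_{h(w)}=p_w,\qquad h(0_p)=0_p,\qquad
 \tfrac{d}{dt}\big|_{t=0}h(tw)=w,\qquad T\pi(h(w))=T\pi(w),
\end{equation}
and by symmetry so does $h^{-1}$. The first two identities are immediate. The
third follows from b) by differentiating $\Sigma_0(h(tw))=\Sigma_1(tw)$. The
last is trivial in the vertical case. In the full case it follows from c),
because $\Exp$ is injective on each $B\cap T_xM$.

Let $(1-\lambda,\lambda)$ be a smooth partition of unity on $U$ subordinate to
$(U_0,U_1)$, and abbreviate $\lambda_w:=\lambda(\pi(p_w))$. On the open
invariant set $D_\lambda:=\{w\in E_{U_0\cap U_1}:\lambda_ww\in D\}$, which
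contains the zero section, define
\[
 h_\lambda(w):=\begin{cases}
 \lambda_w^{-1}\,h(\lambda_ww)&\text{if }\lambda_w\neq0,\\
 w&\text{if }\lambda_w=0.
 \end{cases}
\]
This map is smooth by \eqref{eq:h} and Lemma \ref{lem:rescaling}, applied in
local trivialisations of $E\to P$. Since
$\lambda_wh_\lambda(w)=h(\lambda_ww)$, it maps $D_\lambda$ into the analogous
set $D'_\lambda$, and the smooth map $(h^{-1})_\lambda\colon D'_\lambda\to
D_\lambda$ is its inverse. As $T\pi$ and the action of $K$ are fibrewise linear,
$h_\lambda$ is again equivariant and satisfies \eqref{eq:h}. Hence
$\Sigma_0\circ h_\lambda$, defined on $h_\lambda^{-1}(\Omega_0\cap D'_\lambda)$,
is an equivariant local addition over $U_0\cap U_1$.

The open sets $U_0':=U\setminus\supp\lambda\se U_0$ and
$U_1':=U\setminus\supp(1-\lambda)\se U_1$ are disjoint, and together with
$U_0\cap U_1$ they cover $U$. Over $U_0'\cap U_1$ the map
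$\Sigma_0\circ h_\lambda$ equals $\Sigma_0$, and over $U_0\cap U_1'$ it is a
restriction of $\Sigma_1$. Therefore
\[
 \Sigma_0\text{ over }U_0',\qquad
 \Sigma_0\circ h_\lambda\text{ over }U_0\cap U_1,\qquad
 \Sigma_1\text{ over }U_1'
\]
define a smooth equivariant map $\Sigma$ on the union of their domains. It
satisfies b) and c), and the associated map $\theta$ is a local diffeomorphism.
Over each point of $U$, the map $\Sigma$ and its domain coincide with one of the
three pieces. Since $\theta(w)$ records $p_w$, it follows that $\theta$ is
injective. This proves a).
\end{prf}

We next describe the model spaces.

\begin{definition}\label{def:model}
Let $\Gamma$ be the space of smooth $K$-equivariant sections of $E\to P$. In the
vertical case these are the maps $p\mapsto p.\eta(p)$ with $\eta$ in the closed
subspace
\[
 \gau(\cP):=C^\infty(P,\fk)^K
 =\{\eta:\eta(p\cdot k)=\Ad(k^{-1}).\eta(p)\text{ for all }p\in P,\ k\in K\}
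\]
of $C^\infty(P,\fk)$, and we identify $\Gamma$ with $\gau(\cP)$.

In the full case we write $\Gamma=\aut(\cP)$. Each $X\in\aut(\cP)$ projects to a
vector field $X_M\in\cV(M)$. Combining the Maurer--Cartan forms of finitely many
trivialisations with a partition of unity gives a connection form
$\omega\colon TP\to\fk$. Then $(T\pi,\omega)\colon TP\to\pi^*TM\times\fk$ is an
equivariant isomorphism of vector bundles. Its inverse is
$(p,v,\xi)\mapsto u+p.(\xi-\omega(u))$, where $u\in T_pP$ is the lift of $v$ in
any local trivialisation. We topologise $\aut(\cP)$ by the resulting linear
bijection
\begin{equation}\label{eq:split}
 \aut(\cP)\to\cV(M)\times\gau(\cP),\qquad X\mapsto(X_M,\omega\circ X).
\end{equation}
\end{definition}

If $f$ is a map from $N$ to a set of maps, we write $f^\wedge(n,p):=f(n)(p)$.

\begin{lemma}\label{lem:model}
A map $f\colon N\to\Gamma$ is smooth if and only if
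$f^\wedge\colon N\times P\to E$ is smooth.
\end{lemma}

\begin{prf}
By \eqref{eq:split} and Proposition \ref{prop:exp}, it suffices to consider
$f\colon N\to\gau(\cP)$ and $f^\wedge\colon N\times P\to\fk$. If $f^\wedge$ is
smooth, then so is $f$, by Proposition \ref{prop:exp}. Conversely, let $f$ be
smooth and let $\sigma\colon U\to P$ be a local section. The map
$\gau(\cP)\to C^\infty(U,\fk)$, $\eta\mapsto\eta\circ\sigma$, is continuous and
linear. As $U$ is finite-dimensional, Proposition \ref{prop:exp} shows that
$f^\wedge(n,\sigma(x))$ is smooth in $(n,x)$. Hence
$f^\wedge(n,\sigma(x)\cdot k)=\Ad(k^{-1}).f^\wedge(n,\sigma(x))$ is smooth in
$(n,x,k)$.
\end{prf}

\begin{definition}\label{def:family}
Let $G\se\End(\cP)$. A map $f\colon N\to G$ is a \emph{smooth family} if
$f^\wedge\colon N\times P\to P$ is smooth. By the chain rule, pointwise
composites of smooth families are smooth families. A manifold structure on $G$
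is \emph{canonical} if, for every $N$, the smooth maps $N\to G$ are exactly the
smooth families. There is at most one canonical structure, since the identity
map between two of them is smooth.

A \emph{local parametrisation} of $G$ is an injective smooth family
$\Phi\colon W\to G$, defined on an open zero neighbourhood of a locally convex
space, with $\Phi(0)=\id_P$ and the following property. For every smooth family
$f\colon N\to G$, the set $f^{-1}(\Phi(W))$ is open and $\Phi^{-1}\circ f$ is
smooth on it. This property is retained if $W$ is replaced by a smaller open
zero neighbourhood, or $G$ by a subset containing $\Phi(W)$.
\end{definition}

\begin{lemma}\label{lem:chart}
Let $\Sigma\colon\Omega\to P$ be an equivariant local addition over $M$. Then
\[
 \Phi(X):=\Sigma\circ X,\qquad X\in W:=\{X\in\Gamma:X(P)\se\Omega\},
\]
is a local parametrisation of $\Gau(\cP)$ in the vertical case, and of
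$\End(\cP)$ in the full case.
\end{lemma}

\begin{prf}
An open $K$-invariant set $A\se N\times P$ is the preimage of an open subset of
$N\times M$. Since $M$ is compact, the set $\{n:\{n\}\times P\se A\}$ is
therefore open in $N$.

The evaluation map $\Gamma\times P\to E$ is smooth by Lemma \ref{lem:model}.
Taking $A=\{(X,p):X(p)\in\Omega\}$ shows that $W$ is open, and $\Phi$ is a
smooth family. By Definition \ref{def:addition}~a), $\Phi$ is a bijection onto
the set of those $F\in\End(\cP)$ whose graph lies in $\theta(\Omega)$, and
\[
 \Phi^{-1}(F)(p)=\theta^{-1}(p,F(p)).
\]
Let $f$ be a smooth family in $\Gau(\cP)$, respectively $\End(\cP)$. Then
$(n,p)\mapsto(p,f^\wedge(n,p))$ is a smooth map to $Z$. Taking for $A$ the
preimage of $\theta(\Omega)$ shows that $f^{-1}(\Phi(W))$ is open. On this set
$\Phi^{-1}\circ f$ is smooth, by the displayed formula and Lemma
\ref{lem:model}.
\end{prf}

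\begin{lemma}\label{lem:group}
Let $G$ be a subgroup of $\Aut(\cP)$ with a local parametrisation
$\Phi\colon W\to G$. Assume that the pointwise inverse of every smooth family in
$G$ is a smooth family. Then $G$ has a canonical manifold structure, which makes
it a Lie group and has $\Phi^{-1}$ as a chart.
\end{lemma}

\begin{prf}
For $F\in G$, the map $\Phi_F\colon W\to G$, $X\mapsto F\circ\Phi(X)$, is an
injective smooth family whose image contains $F$. If $f$ is a smooth family in
$G$, then so is $n\mapsto F^{-1}\circ f(n)$. Hence $\Phi_F^{-1}\circ f$ is smooth
and has open domain. For $f=\Phi_{F'}$, this says that the maps $\Phi_F^{-1}$
form a smooth atlas of $G$. For general $f$, it says that smooth families are
smooth maps with respect to this atlas. Conversely, a smooth map to $G$ factors
locally through some $\Phi_F$, so it is a smooth family. The topology is
Hausdorff, because the evaluation maps $G\to P$ are continuous and separate
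points. Finally, the two projections $G\times G\to G$ are smooth families. So
$(F,F')\mapsto F^{-1}\circ F'$ is a smooth family, and hence smooth.
\end{prf}

\begin{theorem}[The gauge group]\label{thm:gau}
For every smooth principal $K$-bundle $\cP$ over a compact manifold, possibly
with corners, $\Gau(\cP)\cong C^\infty(P,K)^K$ has a canonical Lie group
structure, modelled on $C^\infty(P,\fk)^K$. It is locally exponential whenever
$K$ is.
\end{theorem}

\begin{prf}
Proposition \ref{prop:addition} and Lemma \ref{lem:chart} give a local
parametrisation. By \eqref{eq:gauge}, pointwise inverses of smooth families are
smooth families. So Lemma \ref{lem:group} proves the first assertion.

Let $K$ be locally exponential. In \eqref{eq:local} take $\psi=\exp_K|_V$, over
finitely many trivialising sets $U_i$ covering $M$. Since
$\exp_K(\Ad(k).\xi)\,k=k\exp_K(\xi)$, the resulting local additions
$\Sigma_i\colon\Omega_i\to P$ are all restrictions of the map
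$\Sigma(p.\xi):=p\cdot\exp_K(\xi)$. Choose compact sets $C_i\se U_i$ covering
$M$, and put $\Omega:=\bigcap_i(\Omega_i\cup E_{M\setminus C_i})$. This is an
open invariant neighbourhood of the zero section, and over $C_i$ it is contained
in $\Omega_i$. So the map $\theta$ associated with $\Sigma|_\Omega$ is an
injective local diffeomorphism, and $\Sigma|_\Omega$ is an equivariant local
addition. Its local parametrisation is a restriction of the smooth family
\[
 \exp\colon\gau(\cP)\to\Gau(\cP),\qquad\exp(\eta)(p):=p\cdot\exp_K(\eta(p)).
\]
Thus $\exp$ is smooth and, by Lemma \ref{lem:group}, inverse to a chart near $0$.
Each curve $t\mapsto\exp(t\eta)$ is a smooth one-parameter group, with initial
velocity $\eta$ in this chart. Hence $\exp$ is the exponential function of
$\Gau(\cP)$.
\end{prf}

\section{The automorphism group as an extension of Lie groups}

From now on $M$ is a closed compact manifold and we are in the full case. As in
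\cite{Wo}, a short exact sequence $H\hookrightarrow\widehat G\to G$ of smooth
homomorphisms is an \emph{extension of Lie groups} if right multiplication by
$H$ makes $\widehat G\to G$ a smooth principal $H$-bundle.

\begin{lemma}\label{lem:inverse}
Let $n\mapsto F_n$ be a smooth family in $\End(\cP)$ such that each
$g_n:=(F_n)_M$ is a diffeomorphism. Then $n\mapsto g_n\in\Diff(M)$ is smooth,
each $F_n$ lies in $\Aut(\cP)$, and $n\mapsto F_n^{-1}$ is a smooth family.
\end{lemma}

\begin{prf}
For a local section $\sigma$ we have $g_n(x)=\pi(F_n(\sigma(x)))$. By
Proposition \ref{prop:diff}, the map $n\mapsto g_n$ is smooth, and therefore
$g_n^{-1}(x)$ is smooth in $(n,x)$. An equivariant map between two fibres is
bijective, so $F_n$ is bijective. Its inverse is
\[
 F_n^{-1}(p)=s\cdot\delta(F_n(s),p),\qquad\text{where }s:=\sigma\big(g_n^{-1}(\pi(p))\big),
\]
on the open set of all $(n,p)$ for which $s$ is defined. This expression is
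smooth in $(n,p)$, and these open sets cover $N\times P$ as $\sigma$ varies.
\end{prf}

\begin{theorem}[The automorphism group]\label{thm:aut}
For every smooth principal $K$-bundle $\cP$ over a closed compact manifold $M$,
the group $\Aut(\cP)$ has a canonical Lie group structure, modelled on
$\aut(\cP)$. The set $\Diff(M)_\cP:=\{g\in\Diff(M):g^*\cP\cong\cP\}$ is an open
subgroup of $\Diff(M)$, and
\[
 \Gau(\cP)\hookrightarrow\Aut(\cP)\xrightarrow{\;Q\;}\Diff(M)_\cP
\]
is an extension of Lie groups.
\end{theorem}

\begin{prf}
Take $\Phi\colon W\to\End(\cP)$ from Proposition \ref{prop:addition} and Lemma
\ref{lem:chart}, and $O\se\cV(M)$ from Proposition \ref{prop:diff}. Shrink $W$ so
that $X_M\in O$ for all $X\in W$. Definition \ref{def:addition}~c) gives
\begin{equation}\label{eq:cover}
 \Phi(X)_M=\Exp\circ X_M\in\Diff(M).
\end{equation}
By Lemma \ref{lem:inverse}, $\Phi$ is a local parametrisation of $\Aut(\cP)$ and
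Lemma \ref{lem:group} applies. This gives the canonical Lie group structure. The
inclusion of $\Gau(\cP)$ is a smooth family and hence smooth. The map $Q$ is
smooth by Lemma \ref{lem:inverse}.

Let $\widetilde Y\in\aut(\cP)$ correspond to $(Y,0)$ under \eqref{eq:split}. Then
$\cU:=\{\Exp\circ Y:\widetilde Y\in W\}$ is an open identity neighbourhood in
$\Diff(M)$. By \eqref{eq:cover},
\[
 S\colon\cU\to\Aut(\cP),\qquad S(\Exp\circ Y):=\Phi(\widetilde Y),
\]
is a smooth section of $Q$. In particular, the image of $Q$ is an open subgroup.
The map
\[
 \cU\times\Gau(\cP)\to Q^{-1}(\cU),\qquad(g,\gamma)\mapsto S(g)\circ\gamma,
\]
is smooth and $\Gau(\cP)$-equivariant. Its inverse
$F\mapsto(F_M,S(F_M)^{-1}\circ F)$ is smooth, because the second component is a
smooth family in $\Gau(\cP)$. The left translates of this trivialisation make
$\Aut(\cP)$ a smooth principal $\Gau(\cP)$-bundle over the image of $Q$.

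It remains to identify this image. Write $g^*P=\{(x,q):g(x)=\pi(q)\}$. The
bundle equivalences $P\to g^*P$ are exactly the maps $p\mapsto(\pi(p),F(p))$ with
$F\in\End(\cP)$ and $F_M=g$. Every such $F$ lies in $\Aut(\cP)$ by Lemma
\ref{lem:inverse}. So the image of $Q$ is $\Diff(M)_\cP$.
\end{prf}

\begin{corollary}
The action $\Aut(\cP)\times P\to P$ is smooth.
\end{corollary}

\begin{prf}
The identity map of $\Aut(\cP)$ is smooth, so it is a smooth family.
\end{prf}

\begin{remark}\label{rem:comparison}
Being canonical, the two Lie group structures do not depend on any of our
choices. We check that they agree with those of \cite{Wo} when $\cP$ has the
property SUB. That property provides a finite open cover $(V_i)$ of $M$, smooth
sections $\sigma_i\colon\overline V_i\to P$ and a centred chart $\varphi$ of $K$
such that the equations
\[
 \eta\circ\sigma_i=\varphi\circ\gamma\circ\sigma_i
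\]
define a bijection $\eta\mapsto\gamma$. Here $\eta$ runs through the elements of
$\gau(\cP)$ which map all $\sigma_i(\overline V_i)$ into the range of $\varphi$,
and $\gamma$ through the elements of $C^\infty(P,K)^K$ which map them into its
domain. Both conditions are open in smooth families, since the $\overline V_i$
are compact. By equivariance, the smoothness of a family can be tested along the
sections $\sigma_i|_{V_i}$. So $\eta\mapsto\gamma$ is a local parametrisation, by
Lemma \ref{lem:model}. Its inverse is the chart which defines the Lie group
$\Gau(\cP)$ in \cite{Wo}, and by Lemma \ref{lem:group} it is a chart of the
canonical structure.

The structure on $\Aut(\cP)$ in \cite{Wo} is determined by a local section $S'$
of $Q$, through the requirement that $(\gamma,g)\mapsto\gamma\circ S'(g)$ be a
diffeomorphism near the identity. This section is a smooth family
\cite[Proposition 2.15]{Wo}. So the canonical structure meets the requirement, by
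the argument given for $S$ above.

We do not decide whether every bundle has the property SUB
\cite[Problem 1.16]{Wo}. Theorems \ref{thm:gau} and \ref{thm:aut} hold whatever
the answer is.
\end{remark}

\appendix
\section{Appendix: Calculus in locally convex spaces}

Locally convex spaces and manifolds are Hausdorff. No completeness or
metrisability is assumed. A map on an open set is smooth if it is continuous and
all iterated directional derivatives exist and are jointly continuous in the
point and the directions. In the presence of corners, the derivatives on the
interior are required to extend continuously. A smooth map with values in a
closed vector subspace is smooth as a map to that subspace. For a manifold $L$
and a locally convex space $Y$, the space $C^\infty(L,Y)$ carries the topology
of uniform convergence on compact sets of all iterated differentials.

\begin{proposition}[{Exponential law, \cite[Theorem B and the text following it]{AS}}]
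\label{prop:exp}
Let $L$ be a locally convex manifold, possibly with corners, let $Y$ be a locally
convex space, and let $f\colon N\to C^\infty(L,Y)$ be a map. If
$f^\wedge\colon N\times L\to Y$ is smooth, then $f$ is smooth. The converse holds
if $L$ is finite-dimensional.

In particular, for a closed compact manifold $M$, a map $f\colon N\to\cV(M)$ is
smooth if and only if $f^\wedge\colon N\times M\to TM$ is smooth.
\end{proposition}

For the last statement, embed $M$ in some $\R^m$, so that $\cV(M)$ becomes a
closed subspace of $C^\infty(M,\R^m)$.

\begin{proposition}[{\cite[Theorem 43.1]{KM}, \cite[Section 1 and Appendix A]{AGS}}]
\label{prop:diff}
Let $M$ be a closed compact Riemannian manifold. Then $\Diff(M)$ is an open
submanifold of $C^\infty(M,M)$ and a Lie group. The map $Y\mapsto\Exp\circ Y$ is
a diffeomorphism from some open zero neighbourhood $O\se\cV(M)$ onto an open
identity neighbourhood in $\Diff(M)$. A map $f\colon N\to\Diff(M)$ is smooth if
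and only if $f^\wedge\colon N\times M\to M$ is smooth.
\end{proposition}

The last lemma is the familiar smoothness of difference quotients
(cf.\ \cite{BGN}). We include the proof to show that corners and incompleteness
cause no difficulty.

\begin{lemma}\label{lem:rescaling}
Let $L$ be a locally convex manifold, possibly with corners, let $Y$ be a locally
convex space, and let $D\se L\times Y$ be an open neighbourhood of
$L\times\{0\}$. If $h\colon D\to Y$ is smooth and $h(a,0)=0$ for all $a\in L$,
then
\[
 H(t,a,y):=\begin{cases}
 t^{-1}h(a,ty)&\text{if }t\neq0,\\
 d_2h(a,0).y&\text{if }t=0
 \end{cases}
\]
is smooth on $\{(t,a,y)\in\R\times L\times Y:(a,ty)\in D\}$.
\end{lemma}

\begin{prf}
Smoothness is clear where $t\neq0$. Near a point with $t=0$, and in a chart of
$L$, we have
\[
 H(t,a,y)=\int_0^1d_2h(a,sty).y\;ds.
\]
Differentiation under the integral shows that $H$ is smooth as a map to the
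completion of $Y$. It remains to see that its iterated derivatives take values in
$Y$. For $t\neq0$ this is already known. At $t=0$, each iterated derivative of
the integrand is a polynomial in $s$ with coefficients in $Y$, so its integral
lies in $Y$.
\end{prf}

\end{document}
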